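# Generalized Klein-Gordon Oscillator in an Arbitrary Constant CPT-Even Lorentz-Violating Background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the generalized Klein-Gordon oscillator coupled to the tensor $(K_F)_{\mu\nu\alpha\beta}$ in a Cornell-type electric field and a linear magnetic field. Earlier solutions keep a few components that are constant in the cylindrical frame, so that the potential is central. We keep all components and add an arbitrary tensor that is constant in an inertial frame. We obtain a necessary and sufficient condition for confinement and solve two non-central families exactly. We then prove that the list is complete: for every other confining background, each differential operator of any order that commutes with the transverse Hamiltonian is a polynomial in it. For those backgrounds we give two-sided bounds on all levels and, for weak anisotropy, an energy formula with an explicit error bound. The inertial components split the $\pm l$ doublets, and their parity-odd part strictly lowers the ground state.

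**PACS Number(s):** 11.30.Cp, 03.65.Pm, 03.65.Ge, 02.30.Ik

## 1 Introduction

The Standard Model Extension (SME) describes Lorentz violation through background tensors, which in flat space-time are taken to be constant in inertial coordinates [1]. Its CPT-even gauge sector contains a tensor $(K_F)_{\mu\nu\alpha\beta}$ with nineteen independent components, usually arranged in the matrices $\kappa_{DE}$, $\kappa_{HB}$ and $\kappa_{DB}$ [2]. This tensor was coupled non-minimally to fermions in Ref. [3] and to scalar particles in Ref. [4].

The scalar coupling has been applied to the Klein-Gordon oscillator [5] in Ref. [6] and to its generalized version in Refs. [7–9]. The closest work is that of Ahmed [9], who extended a result of Wang et al. [7]. He found the exact spectrum for a Cornell-type oscillator function, a Cornell-type electric field and a linear magnetic field, with two non-zero tensor components. Later studies of relativistic oscillators treat Lorentz-violating wormholes [10], rotating space-times [11] and spin-1/2 particles [12], again through a radial equation.

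In the treatments of this model known to us, the tensor components are constant in the frame $(\hat r,\hat\phi,\hat z)$. Such a tensor generally changes direction from point to point, as Vitória and Belich noted for a radial background vector [13]. A tensor that is constant in an inertial frame generally breaks axial symmetry, and the radial reduction is then lost.

In this contribution, we allow both kinds of background, with all their components. The spectra of Ref. [9] are a special case. We obtain:

1. the exact condition for confinement, Eq. (10);
2. exact spectra for two non-central families, Eqs. (12) and (14);
3. a proof that no other confining background has a non-trivial differential symmetry of any order;
4. the levels of the remaining backgrounds, with proved error bounds, Eqs. (9) and (30).

Several of our tools are known. Separation by Mathieu functions, with a critical coupling, appears in the planar dipole problem [14], and positivity for anisotropic inverse-square potentials is studied in Ref. [15]. The determining equations for symmetries are given in Ref. [16]. Integration along unperturbed orbits is the idea of Poincaré and Melnikov [17], and orbits ejected from a singularity are familiar from the anisotropic Kepler problem [18]. The nearest non-integrability result we know concerns a classical anisotropic oscillator with a radial power-law term and a gyroscopic coupling [19]. It does not cover the quantum problem studied here.

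The paper is arranged as follows. In section 2 we derive the wave equation, find when it confines (sub-section 2.1), solve the separable cases (2.2), prove that there are no others (2.3) and treat the general case (2.4). Section 3 contains our conclusions.

## 2 Analysis of the Generalized Oscillator Field Under an Arbitrary Tensor Background

With $c=\hbar=1$ and $M>0$, the wave equation is [4, 9]

$$
\Big[-\partial_t^2+\nabla^2-M\omega\Big(f'+\frac fr\Big)-M^2\omega^2f^2-\frac g2(\kappa_{DE})_{ij}\mathcal E^i\mathcal E^j+\frac g2(\kappa_{HB})_{ij}\mathcal B^i\mathcal B^j-g(\kappa_{DB})_{ij}\mathcal E^i\mathcal B^j\Big]\Psi=M^2\Psi. \tag{1}
$$

We use the oscillator function and the prescribed fields of Ref. [9]:

$$
f=ar+\frac br,\qquad \vec{\mathcal E}=\mathcal E\,\hat r,\quad \mathcal E=c_1r+\frac{c_2}{r},\qquad \vec{\mathcal B}=\chi r\,\hat z. \tag{2}
$$

The Coulomb-type function is the case $a=0$.

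Let $K_F$ be the sum of two arbitrary tensors, one with constant cylindrical components and one with constant Cartesian components. For the first we write $(\kappa_{DE})_{rr}=\kappa_1$ and $(\kappa_{DB})_{rz}=\kappa_2$. The indices $x,y$ refer to the second. Only three contractions enter Eq. (1):

$$
\begin{aligned}
u(\phi)&=\tfrac g2\,\hat r\cdot\kappa_{DE}\,\hat r=u_0+u_2\cos(2\phi-\phi_2),\\
v(\phi)&=g\chi\,\hat r\cdot\kappa_{DB}\,\hat z=v_0+v_1\cos(\phi-\phi_1),\\
h&=\tfrac g2\chi^2\,\hat z\cdot\kappa_{HB}\,\hat z .
\end{aligned} \tag{3}
$$

Here $u_2,v_1\ge0$, and

$$
\begin{aligned}
u_0&=\tfrac g2\kappa_1+\tfrac g4\big[(\kappa_{DE})_{xx}+(\kappa_{DE})_{yy}\big],&
u_2e^{i\phi_2}&=\tfrac g4\big[(\kappa_{DE})_{xx}-(\kappa_{DE})_{yy}+2i(\kappa_{DE})_{xy}\big],\\
v_0&=g\chi\kappa_2,&
v_1e^{i\phi_1}&=g\chi\big[(\kappa_{DB})_{xz}+i(\kappa_{DB})_{yz}\big].
\end{aligned} \tag{4}
$$

Substituting $\Psi=e^{-i\varepsilon t+ikz}\psi(r,\phi)$, we obtain

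$$
H\psi=\lambda\psi,\qquad H=-\nabla_\perp^2+V,\qquad V=A(\phi)r^2+B(\phi)+\frac{C(\phi)}{r^2},\qquad \varepsilon^2=M^2+k^2+\lambda, \tag{5}
$$

where

$$
\begin{aligned}
A&=M^2\omega^2a^2+c_1^2u+c_1v-h,\\
B&=2M\omega a+2abM^2\omega^2+2c_1c_2u+c_2v,\\
C&=M^2\omega^2b^2+c_2^2u.
\end{aligned} \tag{6}
$$

We write $A_0,B_0,C_0$ for the angular averages, and $A_\pm,B_\pm$ for the maxima and minima.

We first define $H$ on smooth functions of compact support in $r>0$. When it is bounded below, we take its Friedrichs extension, which selects the regular behaviour at the axis used in Refs. [7, 9]. We call a background *confining* if $H$ is bounded below and has a purely discrete spectrum $\lambda_1\le\lambda_2\le\dots$

### 2.1 Condition for Confinement

The angular operator $-\partial_\phi^2+C(\phi)$ is of Mathieu type. Its eigenvalues are

$$
\mu_m=C_0+\alpha_m(q),\qquad q=\tfrac12c_2^2u_2, \tag{7}
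$$

where $\alpha_0\le\alpha_1\le\dots$ lists the characteristic values $\mathsf a_j(q)$, $j\ge0$, and $\mathsf b_j(q)$, $j\ge1$ [20]. Its orthonormal eigenfunctions $\Theta_m$ are $\pi^{-1/2}\mathrm{ce}_j$ and $\pi^{-1/2}\mathrm{se}_j$, evaluated at $\phi-\phi_2/2$.

Suppose first that $\mu_0\ge0$ and $A_->0$. For $\delta>0$, the operator $-\nabla_\perp^2+\delta^2r^2+C/r^2$ separates. It has the complete set of eigenfunctions $R_n^{\tau}(r)\Theta_m(\phi)$, with eigenvalues $2\delta(2n+1+\tau)$, where $\tau=\sqrt{\mu_m}$, $n=0,1,\dots$, and

$$
R_n^\tau(r)=\sqrt{\frac{2\delta\,n!}{\Gamma(n+\tau+1)}}\;(\delta r^2)^{\tau/2}e^{-\delta r^2/2}L_n^{(\tau)}(\delta r^2). \tag{8}
$$

Let $s_1\le s_2\le\dots$ list the numbers $2n+1+\sqrt{\mu_m}$. We compare $H$ with the operators having $\delta^2=A_\pm$. By the min–max principle [21], the spectrum of $H$ is discrete and

$$
B_-+2\sqrt{A_-}\,s_j\;\le\;\lambda_j\;\le\;B_++2\sqrt{A_+}\,s_j\qquad\text{for all } j. \tag{9}
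$$

Confinement fails in each remaining case.

- **$\mu_0<0$.** Choose a smooth, compactly supported $\zeta$ with $\int(\zeta'^2+\mu_0\zeta^2)<0$, and take $\psi=\Theta_0(\phi)\zeta(\ln r+s)$. As $s\to\infty$, the form $\langle\psi,H\psi\rangle$ tends to this negative integral while $\|\psi\|\to0$. So $H$ is unbounded below.
- **$A_-<0$.** Translate a fixed bump function to infinity along a ray on which $A<0$. Its energy tends to $-\infty$.
- **$A_-=0$ and $\mu_0\ge0$.** Now $H\ge B_-$. Near a zero $\phi_0$ of $A$ we have $A=O((\phi-\phi_0)^2)$, so $V$ is bounded on a half-strip around that ray, away from the origin. The strip holds infinitely many disjoint bumps of bounded energy, so the essential spectrum is not empty.

**Result 1.** *The background is confining if and only if*

$$
\min_\phi A(\phi)>0\qquad\text{and}\qquad M^2\omega^2b^2+c_2^2u_0+\mathsf a_0\big(\tfrac12c_2^2u_2\big)\ge0 . \tag{10}
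$$

*All levels then obey Eq. (9).*

Both conditions can fail for arbitrarily weak Lorentz violation. We have $\mathsf a_0(q)<0$ for $q\ne0$, because a constant trial function gives the value zero and is not an eigenfunction. Hence, if $b=u_0=0$, any $c_2u_2\ne0$ makes the particle fall to the axis.

Next, take $a=0$ and read the two components of Ref. [9] as Cartesian ones. Then

$$A=\tfrac g2c_1^2(\kappa_{DE})_{xx}\cos^2\phi+gc_1\chi(\kappa_{DB})_{xz}\cos\phi .$$

If the second coefficient is non-zero, $A$ changes sign at $\phi=\pi/2$ and there is no ground state.

We assume (10) from now on.

### 2.2 Exactly Solvable Backgrounds

The functions $A$ and $B$ are both constant exactly when

$$
\text{(I)}\qquad c_1u_2=c_1v_1=c_2v_1=0. \tag{11}
$$

The separation above then applies to $H$ itself, with $\delta=\sqrt{A_0}$. The normalized wave functions are $R_n^{\sqrt{\mu_m}}\Theta_m$, and

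$$
\varepsilon_{n,m,k}=\pm\sqrt{M^2+k^2+B_0+2\sqrt{A_0}\,\Big(2n+1+\sqrt{C_0+\alpha_m(q)}\Big)} . \tag{12}
$$

For $u_2=v_1=0$, the $\alpha_m$ are the numbers $l^2$ with $l\in\mathbb Z$. If only $\kappa_1$ and $\kappa_2$ are non-zero, Eq. (12) gives both spectra of Ref. [9]. For $c_1=0$ and $q\ne0$ the potential is non-central. Every doublet $\pm l$ is then split, since $\mathsf a_j(q)\ne\mathsf b_j(q)$ for $q\ne0$ by Ince's theorem [20].

The second family is

$$
\text{(II)}\qquad c_2=0,\qquad \omega b=0,\qquad v_1=0. \tag{13}
$$

In axes rotated by $\phi_2/2$ we have $V=2M\omega a+\delta_+^2x^2+\delta_-^2y^2$, where $\delta_\pm=\sqrt{A_0\pm c_1^2u_2}$. The wave functions are products of Hermite functions of $\sqrt{\delta_+}\,x$ and $\sqrt{\delta_-}\,y$, and

$$
\varepsilon_{n_1,n_2,k}=\pm\sqrt{M^2+k^2+2M\omega a+(2n_1+1)\delta_++(2n_2+1)\delta_-},\qquad n_1,n_2=0,1,\dots \tag{14}
$$

Each family has an operator that commutes with $H$ and is not a polynomial in $H$. It is $-\partial_\phi^2+C(\phi)$ for (I), and $-\partial_x^2+\delta_+^2x^2$ for (II).

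### 2.3 Absence of Further Integrable Backgrounds

A background outside (I) and (II) belongs to one of three cases:

- **(a)** $c_1v_1\neq0$;
- **(b)** $v_1=0$, $c_1u_2\ne0$, and at least one of $c_2$ and $\omega b$ is non-zero;
- **(c)** $c_1=0$ and $c_2v_1\ne0$.

Let $Y\neq0$ be a differential operator of finite order on the plane, with coefficients smooth for $r>0$, such that $[H,Y]=0$. We show that in each case $Y$ is a polynomial in $H$. The idea is to extract a classical conserved quantity from $Y$ and test it on orbits passing close to the axis.

#### Step 1: the leading part of $Y$

The Weyl symbol $\sigma(\mathbf x,\mathbf p)$ of $Y$ is a polynomial in $\mathbf p$. The condition $[H,Y]=0$ is the Moyal equation

$$
2\,\mathbf p\cdot\nabla_{\mathbf x}\sigma=\sum_{|\alpha|\ \rm odd}\frac{(-1/4)^{(|\alpha|-1)/2}}{\alpha!}\,\partial_{\mathbf x}^\alpha V\,\partial_{\mathbf p}^\alpha\sigma , \tag{15}
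$$

where $\alpha$ is a multi-index. The equation is real, so we may take $\sigma$ real.

We use the following standard fact [16, Corollary 1]. A solution of $\mathbf p\cdot\nabla_{\mathbf x}G=0$ that is a homogeneous polynomial of degree $n$ in $\mathbf p$ is a homogeneous polynomial of degree $n$ in $p_x$, $p_y$ and $\ell=xp_y-yp_x$. It has two consequences for functions $G$ polynomial in $\mathbf p$.

(i) *If $\mathbf p\cdot\nabla_{\mathbf x}G$ is a polynomial in $(\mathbf x,\mathbf p)$, so is $G$.* Indeed, all sufficiently high $\mathbf x$-derivatives of $G$ solve the homogeneous equation and are therefore polynomials.

(ii) *If $\mathbf p\cdot\nabla_{\mathbf x}G$ is a finite sum of terms*

$$
r^j(\ln r)^m\,\Theta(\phi)\,\mathbf p^\alpha,\qquad j\in\mathbb Z,\quad m=0,1,\dots,\quad \Theta\ \text{smooth}, \tag{16}
$$

*so is $G$.* These sums are exactly the functions annihilated by some polynomial $\Pi(r\partial_r)$ with integer roots. We have $\Pi(r\partial_r)\,\mathbf p\cdot\nabla G=\mathbf p\cdot\nabla\,\Pi(r\partial_r-1)G$. Hence $\Pi(r\partial_r-1)G$ is a polynomial, which proves (ii).

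Equation (15) expresses $\mathbf p\cdot\nabla$ of each $\mathbf p$-homogeneous part of $\sigma$ through parts of higher degree. By descending induction, $\sigma$ is a finite sum of terms (16).

Give such a term the *weight* $j+|\alpha|$. Let $D$ be the largest weight in $\sigma$, and let $T$ be the part of that weight. The left side of (15) preserves weight. On the right, the terms from $Ar^2$, $B$ and $C/r^2$ lower it by $2|\alpha|-2$, $2|\alpha|$ and $2|\alpha|+2$. In terms of the Poisson bracket, we therefore have

$$
\{H_2,T\}=0,\qquad H_2=\mathbf p^2+A(\phi)r^2. \tag{17}
$$

Introduce the coordinates

$$\mathbf p=\rho(\cos\theta,\sin\theta),\qquad \mathbf x=s(\cos\theta,\sin\theta)+d(\sin\theta,-\cos\theta),$$

so that $\ell=\rho d$ and $r^2=s^2+d^2$. Let $T_N$ be the part of $T$ of highest degree $N$ in $\mathbf p$. It solves $\mathbf p\cdot\nabla T_N=0$, so

$$
T_N=\rho^Nd^{\,J}F(\theta),\qquad J=D-N\ge0, \tag{18}
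$$

where $F$ is a non-zero trigonometric polynomial. In particular, $D\ge0$.

It is enough to prove that $D$ is even and $T=cH_2^{D/2}$. Then $Y-cH^{D/2}$ is zero or has smaller weight, and induction on $D$ completes the argument.

In cases (b) and (c) we need one more equation. There $Ar^2$ is a quadratic polynomial, so it contributes only the terms $|\alpha|=1$ to (15). Put $U=B-B_0$ if $c_2\ne0$, and $U=C_0/r^2$ if $c_2=0$. In both situations $U\neq0$. The part of (15) of weight $D-2$ or $D-4$, respectively, is

$$
\{H_2,T'\}+\{U,T\}=0, \tag{19}
$$

where $T'$ is the part of $\sigma$ of that weight.

#### Step 2: an obstruction from orbits near the axis

Let $H_q$ be $\mathbf p^2$ or $\mathbf p^2+\delta^2r^2$, with flow $\Phi_t$. Let $\tilde T$ be a polynomial with $\{H_q,\tilde T\}=0$. Suppose that

$$
\{H_q,G\}+\{U,\tilde T\}\ \text{ is a polynomial} \tag{20}
$$

for some $G$ that is smooth for $r>0$. Suppose also that, for a small $t_0>0$ and near a point with $\mathbf x=0$, $\mathbf p\ne0$,

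$$
I:=\int_{-t_0}^{t_0}U\circ\Phi_t\,dt=I_0+S\,\Xi(\ell)\qquad(\ell\ne0). \tag{21}
$$

Here $I_0$ and $\ell S$ are analytic, and $\Xi$ is $\ln|\ell|$ or $\operatorname{sgn}\ell$. *Then $\{S,\tilde T\}=0$.*

To prove this, note that $\Phi_t$ is canonical and preserves $\tilde T$, so $\{I,\tilde T\}=\int\{U,\tilde T\}\circ\Phi_t\,dt$. By (20), this equals a smooth function plus the end-point values of $G$. The end points lie off the axis, so $\{I,\tilde T\}$ extends smoothly across $\ell=0$.

By (21), the product of $\Xi(\ell)$ with the analytic function $\ell^2\{S,\tilde T\}$ then also extends smoothly. That function must vanish to infinite order on $\ell=0$, and so it vanishes identically.

#### Step 3: the function $F$ in cases (a) and (b)

We take $H_q=\mathbf p^2$ and $\tilde T=T_N$.

In case (a), rotate the axes so that $\phi_1=0$. Then $Ar^2$ is a quadratic polynomial plus $c_1v_1\,rx$. The part of (17) of degree $N-1$ in $\mathbf p$ has the form (20), with $U\propto rx$.

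In case (b), rotate the axes so that $\phi_2=0$. Then $U\propto\cos2\phi$ or $U\propto r^{-2}$. The bracket $\{U,T\}$ has degree at most $N-1$ in $\mathbf p$. By (19), (i) and descending induction, the parts of $T'$ of degree at least $N-1$ are polynomials. The part of (19) of degree $N-1$ therefore has the form (20).

Along the free flow only $s$ changes, and $dt=ds/2\rho$. Also

$$x=s\cos\theta+d\sin\theta,\qquad r^2\cos2\phi=(s^2-d^2)\cos2\theta+2sd\sin2\theta .$$

We integrate from a negative to a positive value of $s$. Up to terms analytic at $d=0$,

$$
\int rx\,ds\simeq-d^3\sin\theta\,\ln|d|,\qquad
\int\cos2\phi\,ds\simeq-2\pi|d|\cos2\theta,\qquad
\int\frac{ds}{r^2}\simeq\frac{\pi}{|d|}. \tag{22}
$$

Thus $S\propto\rho^{-1}d^{\,\nu}w(\theta)$, with $(\nu,w)=(3,\sin\theta)$, $(1,\cos2\theta)$ or $(-1,1)$. The variables $\theta$ and $\ell$ are conjugate, and both commute with $\rho$. So $\{S,T_N\}=0$ reads

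$$
\nu\,wF'=J\,w'F. \tag{23}
$$

Between zeros of $w$, the function $F$ is a non-zero multiple of $|w|^{J/\nu}$.

If $J=0$, then $F$ is constant, $D=N$ is even, and $T_N=c(\mathbf p^2)^{D/2}$. Either $T=cH_2^{D/2}$, as required, or $Y-cH^{D/2}$ is a commuting operator with $J\ge1$. It remains to exclude $J\geq1$. For such $J$, Eq. (23) shows the following:

- in case (a), every zero of $F$ has order $J/3$;
- in case (b), $F(\pi)\ne0$.

#### Step 4: exclusion of $J\ge1$ in cases (a) and (b)

Here $A$ is not constant. Let $\phi_0$ be a point where it is largest; in case (b) we take $\phi_0=0$. We prove that $F$ has a zero of order at least $J$ at $\phi_0+\pi$, which contradicts Step 3.

The force $-\nabla(Ar^2)$ is globally Lipschitz. Hence the flow of $H_2$ is defined through the origin and is Lipschitz in the initial data. Every term of $T-T_N$ has $j\ge J+1$ in (16), so $T=O(r^J)$ for bounded $\mathbf p$. Thus $T$ extends continuously by zero to $r=0$, and it is constant on all orbits.

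Let $\mathsf z$ be an off-axis phase-space point on an orbit ejected from the origin. A point at distance $\epsilon$ from $\mathsf z$ flows back to within $O(\epsilon)$ of the origin, so $T=O(\epsilon^J)$ there. Therefore *all derivatives of $T$ of order below $J$ vanish at $\mathsf z$*.

The orbit ejected with $\rho=1$ in the direction $\phi_0$ is radial. It returns to the origin at $t_*=\pi/(2\sqrt{A_+})$, with $\theta=\phi_0+\pi$, and $\mathbf x\cdot\mathbf p$ changes sign there. Now eject an orbit in the direction $\phi_0+\zeta$, with small $\zeta>0$. By continuity, it has $\mathbf x\cdot\mathbf p=0$ at a time $t_\zeta$ that tends to $t_*$ as $\zeta\to0$.

This orbit does not meet the origin for $0<t\le t_\zeta$. Suppose it first did so at $t'$, which must be close to $t_*$. Then $\phi(t)$ stays close to $\phi_0$ on $(0,t')$. In the middle of the interval this follows by continuity. Near the two ends it follows because the velocity is close to that of the radial orbit.

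Now $A'<0$ immediately to the right of $\phi_0$, and

$$\dot\ell=-A'(\phi)r^2,\qquad \dot\phi=2\ell/r^2 .$$

Starting from $\ell=0$ and $\phi=\phi_0+\zeta$, both $\ell$ and $\phi$ increase. So $\ell(t')>0$, which is impossible at the origin.

At $t_\zeta$ we therefore have $s=0$ and $d\ne0$, with $(\rho,\theta,d)\to(1,\phi_0+\pi,0)$ as $\zeta\to0$. On the surface $s=0$,

$$T=\rho^Nd^{\,J}\,[F(\theta)+o(1)]\qquad(d\to0),$$

and by (16) this relation may be differentiated in $\theta$ any number of times. The $\theta$-derivatives of $T$ of order below $J$ vanish at our points. Letting $\zeta\to0$ gives $F^{(j)}(\phi_0+\pi)=0$ for all $j<J$. This is the required contradiction.

#### Step 5: case (c)

Now $H_2=\mathbf p^2+\delta^2r^2$ with $\delta=\sqrt{A_0}$. By (17), (i) and descending induction, $T$ is a polynomial. With $\phi_1=0$, Eq. (19) has the form (20) for $H_q=H_2$, $\tilde T=T$ and $U\propto x/r$.

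The orbits are the ellipses

$$x+iy=e^{i\vartheta}(R_1\cos\xi+iR_2\sin\xi),\qquad \dot\xi=2\delta .$$

On them $\ell=\delta R_1R_2$ and $H_2=\delta^2(R_1^2+R_2^2)$. For $|R_2|<R_1$, the variables $(R_1,R_2,\vartheta,\xi)$ are analytic local coordinates. With $R=\sqrt{R_1^2-R_2^2}$,

$$
\int\frac xr\,d\xi=\frac{R_1\cos\vartheta}{R}\arcsin\frac{R\sin\xi}{R_1}+\frac{R_2\sin\vartheta}{R}\operatorname{arsinh}\frac{R\cos\xi}{|R_2|}. \tag{24}
$$

We evaluate this between limits on the two sides of $\xi=\pi/2$. The result has the form (21), with $\Xi=\ln|\ell|$ and $S\propto R_2\sin\vartheta/R$. So $\{S,T\}=0$ near $R_2=0$, and by analyticity for all $|R_2|<R_1$.

At fixed energy, $S$ and $T$ are functions on the two-dimensional symplectic space of orbits. Hence $T$ is constant along the regular level curves of $S$. For each $c>0$, the level curve

$$R_2/R=c/\sin\vartheta,\qquad 0<\vartheta<\pi,$$

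tends to the same circular orbit $R_2=R_1$ as $\vartheta\to0$. By continuity, $T$ takes the same value on all these curves, and they fill an open set. The polynomial $T$ is therefore constant on the energy surface. Since it is homogeneous, $D$ is even and $T=cH_2^{D/2}$. This completes the proof.

**Result 2.** *For a confining background, $H$ commutes with a differential operator that has coefficients smooth for $r>0$ and is not a polynomial in $H$ if and only if the background belongs to family (I) or (II).*

Orthogonal separation of variables in the plane always produces such an operator, of second order [22]. Equations (12) and (14) therefore give the spectra of all separable confining backgrounds. No further integrable case arises from a symmetry of higher order.

### 2.4 Energy Levels for a General Background

We write $H=B_0+H_0+W$, with $\delta=\sqrt{A_0}$ and

$$
H_0=-\nabla_\perp^2+\delta^2r^2+\frac{C_0}{r^2},\qquad W=u_2\mathcal E^2\cos(2\phi-\phi_2)+v_1r\mathcal E\cos(\phi-\phi_1). \tag{25}
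$$

The eigenvalues of $H_0$ are $e_{n,l}=2\delta(2n+1+\tau_l)$, where $\tau_l=\sqrt{l^2+C_0}$.

Suppose $C_0>0$. The Cauchy–Schwarz inequality gives $\mathcal E^2\le\gamma^2(\delta^2r^2+C_0/r^2)$, with $\gamma$ as below. Hence, as quadratic forms,

$$
\pm W\le\eta H_0,\qquad \eta=u_2\gamma^2+\frac{v_1\gamma}{\delta},\qquad \gamma=\sqrt{\frac{c_1^2}{\delta^2}+\frac{c_2^2}{C_0}}. \tag{26}
$$

If $C_0=0$, condition (10) forces $c_2u_2=0$. Since $H_0\ge2\delta$, the same inequality then holds with $\eta=(u_2c_1^2+v_1|c_1|)/\delta^2+v_1|c_2|/(2\delta)$.

We use the Feshbach projection method [23] with explicit constants. Let $e$ be an eigenvalue of $H_0$, let $P$ be its projector, and put $Q=1-P$. Let $\Delta$ be the distance from $e$ to the other eigenvalues. Put $\beta=1+e/\Delta$, and assume $2\beta\eta<1$. By min–max, the levels of $H_0+W$ that occupy the same positions as the copies of $e$ are $e+x_1\le e+x_2\le\dots$, with $|x_i|\le\eta e$.

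Set $K=H_0^{-1/2}WH_0^{-1/2}$ and $\mathcal R=QH_0(H_0-e)^{-1}$, so that $\|K\|\le\eta$ and $\|\mathcal R\|\le\beta$. The form of $H_0+W-e-x$ is congruent to the bounded operator $1+K-(e+x)H_0^{-1}$. The $Q$-block of this operator is

$$\mathcal D(x)=\mathcal R^{-1}+QKQ-xQH_0^{-1}.$$

For $|x|\le\eta e$,

$$\|\mathcal R(QKQ-xQH_0^{-1})\|\le\beta\eta+\eta e/\Delta\le2\beta\eta<1 .$$

So $\mathcal D(x)$ is invertible, and $\|\mathcal D(x)^{-1}-\mathcal R\|\le2\beta^2\eta/(1-2\beta\eta)$. It remains invertible when its last two terms are scaled to zero. It therefore has as many negative eigenvalues as $H_0$ has levels below $e$.

The Schur complement of $\mathcal D(x)$ is $(Z(x)-x)/e$, where

$$Z(x)=PWP-e\,PKQ\,\mathcal D(x)^{-1}QKP .$$

Counting negative and zero eigenvalues shows that $Z(x_i)-x_i$ has at most $i-1$ negative and at least $i$ non-positive eigenvalues. Thus $x_i$ is the $i$-th eigenvalue of $Z(x_i)$. Replacing $\mathcal D^{-1}$ by $\mathcal R$ gives

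$$
|x_i-z_i|\le\frac{2e\beta^2\eta^3}{1-2\beta\eta}, \tag{27}
$$

where $z_i$ is the $i$-th eigenvalue of the finite matrix $Z=PWP-PWQ(H_0-e)^{-1}QWP$. This holds for any degeneracy of $e$.

The entries of $Z$ are explicit. We use the expansion [20]

$$L_n^{(\tau)}=\sum_{i=0}^n\frac{(\tau-\varsigma)_{n-i}}{(n-i)!}L_i^{(\varsigma)},$$

where $(\cdot)_n$ is the rising factorial. Taking $\varsigma=\frac12(\tau+\tau')+p$ and using orthogonality, we find

$$
\langle R_j^{\tau'}|r^{2p}|R_n^{\tau}\rangle=\frac{\delta^{-p}\sqrt{n!\,j!}}{\sqrt{\Gamma(n+\tau+1)\Gamma(j+\tau'+1)}}\sum_{i=0}^{\min(n,j)}\frac{(\tau-\varsigma)_{n-i}(\tau'-\varsigma)_{j-i}\,\Gamma(\varsigma+i+1)}{(n-i)!\,(j-i)!\,i!}. \tag{28}
$$

Only $p=0,\pm1$ occur. With $O_1=r\mathcal E$ and $O_2=\mathcal E^2$, define

$$
\Sigma_\nu(l')=\sum_{j\ge0,\ e_{j,l'}\ne e_{n,l}}\frac{\langle R_j^{\tau_{l'}}|O_\nu|R_n^{\tau_l}\rangle^2}{e_{j,l'}-e_{n,l}},\qquad \nu=1,2. \tag{29}
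$$

The series that enter $Z$ converge because $K$ and $\mathcal R$ are bounded.

Suppose now that the eigenspace of $e=e_{n,l}$ is spanned by the states $(n,\pm l)$, with $l\ge0$. This holds for all but countably many values of $C_0$, because a further degeneracy requires $\tau_l-\tau_{l'}\in2\mathbb Z$ with $|l'|\neq l$.

The operator $W$ changes the angular momentum by $\pm1$ or $\pm2$. In $Z$, the states $\pm1$ are joined directly by $u_2$, and through $l'=0$ by two factors of $v_1$. The states $\pm2$ are joined through $l'=0$ by two factors of $u_2$. Higher doublets are not joined. Diagonalizing $Z$ gives the levels.

**Result 3.** *If $2\beta\eta<1$, such a level of $H_0$ gives the energies*

$$
\begin{aligned}
\varepsilon^2_{n,l,\pm}={}&M^2+k^2+B_0+2\delta(2n+1+\tau_l)-\frac{v_1^2}{4}\big[\Sigma_1(l+1)+\Sigma_1(l-1)\big]\\
&-\frac{u_2^2}{4}\big[\Sigma_2(l+2)+\Sigma_2(l-2)\big]\pm\Lambda_l+\mathrm{Err}.
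\end{aligned} \tag{30}
$$

*The error $|\mathrm{Err}|$ is at most the right side of (27). There is a single level for $l=0$, and $\Lambda_l=0$ except for*

$$
\Lambda_1=\left|\frac{u_2}{2}\Big(\frac{c_1^2(2n+1+\tau_1)}{\delta}+2c_1c_2+\frac{c_2^2\,\delta}{\tau_1}\Big)-\frac{v_1^2}{4}e^{i(\phi_2-2\phi_1)}\Sigma_1(0)\right|,\qquad \Lambda_2=\frac{u_2^2}{4}\,|\Sigma_2(0)|. \tag{31}
$$

The first four terms of (30) have the form of the spectrum in Ref. [9]. The remaining terms come from the anisotropy, which splits the $l=\pm1$ doublet already at first order in $u_2$.

As a check, take $n=l=0$. In family (II), Eq. (30) gives the shift $-u_2^2c_1^4/(4\delta^3)$, which agrees with the expansion of (14). In family (I) with $c_1=0$, it gives $-u_2^2c_2^4\delta/(8\tau_0)$. This agrees with (12), since $\mathsf a_0(q)=-q^2/2+O(q^4)$.

The sign of the parity-odd effect can be found without any expansion. Assume $\mathcal E\not\equiv0$, and let $v_1$ take both signs with all other parameters fixed. The rotation $\phi\to\phi+\pi$ reverses $v_1$ and changes nothing else. So the confining values of $v_1$ form a symmetric interval, on which $\lambda_1(v_1)$ is even. It is also concave, being a minimum of affine functions of $v_1$ over a fixed form domain.

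If the concavity were not strict, one function $\psi$ would be a ground state for two values of $v_1$. Subtracting the two equations would give $[r\mathcal E\cos(\phi-\phi_1)-\text{const}]\,\psi=0$, and hence $\psi=0$ almost everywhere. Thus $\lambda_1$ is even and strictly concave.

**Result 4.** *If $\mathcal E\not\equiv0$, the ground-state value of $\varepsilon^2$ is a strictly decreasing function of $|v_1|$ throughout the confining region.*

For a purely inertial tensor with $\kappa_{HB}=0$, the magnetic field enters only through $v_1\propto|\chi|$. Whenever it couples, it therefore lowers the ground state, for either sign of the coefficients. This is opposite to the increase reported in Ref. [9] for the cylindrical background.

## 3 Conclusions

We have extended the generalized Klein-Gordon oscillator of Ref. [9] from two cylindrical components of $K_F$ to an arbitrary sum of a cylindrically constant and an inertially constant tensor.

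In sub-section 2.1 we obtained the exact confinement condition (10) and the bounds (9). In sub-section 2.2 we found the exact spectra (12) and (14). In sub-section 2.3 we proved that these are the only confining cases with a non-trivial differential symmetry of any order. In sub-section 2.4 we obtained the levels (30), with the error bound (27), and showed that the inertial parity-odd coupling always lowers the ground state.

These results have limits. Result 2 excludes separability and higher-order integrability, but it does not exclude isolated eigenfunctions in closed form. Equation (30) requires $2\beta\eta<1$, so for stronger anisotropy or very high levels we have only Eq. (9) and Result 4. The results on the spectrum assume the regular boundary condition at the axis.

The splitting of the $\pm l$ doublets distinguishes the two kinds of background. It is absent for every tensor that is constant in the cylindrical frame. For an inertial tensor it depends, through Eq. (4), on the orientation of the field axis relative to the background.
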